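# Model-Free Mechanical Spectroscopy on Volcanic Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relaxation time distributions and activation energies of obsidian melts have been obtained by fitting a fractional Maxwell model with an Arrhenius law to a temperature sweep at one frequency. It is shown here that neither ansatz is needed. For a thermorheologically simple process, the complex modulus on any temperature interval determines both the distribution and the relaxation time $\tau(T)$, which can be read from a conformal map of the Argand diagram. The recovery of $\tau(T)$ is stable whatever the true distribution is. If a fit has residual $\epsilon$, its error in an increment $\Delta x$ of $\ln\tau$ is at most
$$\tfrac2\pi\epsilon\,\Delta x+\tfrac4\pi\epsilon\ln\ln\tfrac1\epsilon+C(\epsilon+e^{-2d}),$$
where $d$ is the distance in $\ln\tau$ to the ends of the sweep. Both coefficients and the exponent are optimal. Sharp bounds on the activation energy at the loss peak and a convexity test of thermorheological simplicity are also derived.

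## 1 Introduction

Whether a silicic magma flows or breaks depends on how quickly the melt relaxes stress. The structural or $\alpha$-relaxation is therefore a basic input for models of volcanic processes (Dingwell and Webb 1989, Bagdassarov et al. 1993).

Wagner and Heide (2005) measured the complex Young's modulus of nine obsidians at 0.63 Hz up to 1000 °C. They found a nearly common distribution of $\alpha$-relaxation times and activation energies of 344–554 kJ/mol. Both findings come from a fit that prescribes the shape of the distribution and the temperature law. A loss peak can be wide because the distribution is wide or because the activation energy is small. It is thus not evident that one sweep separates the two without such prescriptions.

The methods that avoid a model give less, or need more data. The area under an isochronal loss peak yields one average activation energy, and it requires the whole peak (Read and Williams 1961). Local forms of the Kramers–Kronig relations give temperature-resolved estimates, but they are approximations (Booij and Thoone 1982, Steeman and van Turnhout 1994). Master curves are built from several frequencies at each temperature (van Gurp and Palmen 1998, Rouleau et al. 2013, Dang et al. 2026). Rigorous bounds on response functions assume that the frequency of each data point is known (Milton et al. 1997, Grabovsky 2021). In a temperature sweep the reduced frequency $\omega\tau(T)$ is itself unknown.

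In this study the single-frequency problem is treated for an arbitrary distribution and an arbitrary temperature law. Uniqueness, sharp local bounds and an optimal error estimate are proved. I have not found these results in the literature. The work is theoretical, and no measurements or simulations are reported.

## 2 Basics

### 2.1 Rheological models

A thermorheologically simple process (Schwarzl and Staverman 1952) has the modulus
$$M^*(T)=M'+iM''=F(i\omega\tau(T)),\qquad F(p)=M_R+\int_0^\infty\frac{pt}{1+pt}\,dH(t).\tag{1}$$
Here $M_R\ge0$, and $H$ is any finite, nonzero, positive measure on $(0,\infty)$. The unrelaxed modulus is $M_U=M_R+\int dH$. The time $\tau(T)$ is continuous and strictly decreasing. Where it is differentiable, the activation energy is $E_a=R\,d\ln\tau/d(1/T)$.

Replacing $F(p)$ by $F(cp)$ and $\tau$ by $\tau/c$ leaves the physical relaxation times $t\tau(T)$ unchanged. Such pairs describe the same material.

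A nonconstant $F$ has the form (1) exactly when it is analytic off $(-\infty,0]$, preserves the upper half-plane, and is positive and bounded on $(0,\infty)$ (Schilling et al. 2012, Theorem 6.2).

Write $z=x+iy$, and let $D(z,s)$ be the disc of centre $z$ and radius $s$. Put
$$S_a=\{|y|<a\},\qquad \ell=\{y=\pi/2\},\qquad f(z)=F(e^z),\qquad \gamma_f(x)=f(x+i\pi/2).$$
We call $f$ a *response*. It is analytic in $S_\pi$, and $M^*(T)=\gamma_f(x)$ with $x=\ln\omega\tau(T)$. With $u=x+\ln t$,
$$M''=\tfrac12\int\operatorname{sech}u\,dH,\qquad \gamma_f'(x)=\tfrac12\int\operatorname{sech}u\,(\operatorname{sech}u-i\tanh u)\,dH.\tag{2}$$
In particular $dM'/dx>0$ and $|\gamma_f'|\le M''$.

### 2.2 The Argand curve

Let $\Gamma$ be the curve traced by $\gamma_f$. Let $\Omega$ be the region between $\Gamma$ and its mirror image in the real axis, and $\Omega^+$ its upper half.

**Lemma 1.**

(a) $\Gamma$ is the graph of a positive real-analytic function on $(M_R,M_U)$ that tends to zero at both ends.

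(b) $f$ maps $S_{\pi/2}$ conformally onto $\Omega$. It extends to a homeomorphism of the closures, with $f(-\infty)=M_R$ and $f(+\infty)=M_U$.

(c) Along $\Gamma$, $|M^*|^2$ is a convex function of $M'$.

*Proof.* (a) follows from (2) and dominated convergence.

(b) $F$ is continuous on the closed right half-plane, including $\infty$. By (a) it maps the boundary one-to-one onto the Jordan curve $\partial\Omega$. The argument principle gives the claim.

(c) Subtracting $M_R$ changes $|M^*|^2$ by an affine function of $M'$, so assume $M_R=0$. Put $\nu=e^{2x}$, $\sigma_t=ie^xt/(1+ie^xt)$ and $a_t=\operatorname{Re}\sigma_t=\nu t^2/(1+\nu t^2)$. Direct multiplication gives
$$\operatorname{Re}(\sigma_s\bar\sigma_t)=\frac{t\,a_s+s\,a_t}{s+t}.$$
Hence $M'=\int a_t\,dH$ and $|M^*|^2=2\int a_tF(1/t)\,dH$.

The slope $d|M^*|^2/dM'$ is therefore twice the average of $F(1/t)$ with weight $t^2(1+\nu t^2)^{-2}dH$. The $\nu$-derivative of this average is the covariance of $F(1/t)$ and $-2t^2/(1+\nu t^2)$. Both functions decrease in $t$, so the covariance is nonnegative. ∎

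Part (b) is a classical univalence property of Stieltjes transforms (cf. Thale 1956). Part (c) expresses convexity in the hyperbolic geometry of the half-plane. Chaffey et al. (2021) use that geometry to form convex hulls of general Nyquist diagrams.

The other tools used below are standard: the Koebe theorems, the Schwarz–Pick lemma and the two-constants theorem (Pommerenke 1992, Garnett and Marshall 2005).

## 3 Model selection

The true response $f$ is arbitrary throughout. Only the fitted response $g$ is restricted. For $0<\delta\le\pi/2$, call $g$ *$\delta$-regular* if it is one-to-one on $S_{\pi/2+\delta}$. The letters $c,C$ denote positive constants that depend only on $\delta$, unless stated otherwise.

The $\alpha$-process of Wagner and Heide (2005) is the fractional Maxwell model
$$\frac1{F(p)}=\frac1{M_1}+\frac{p^{-\alpha}+p^{-\beta}}{M_0},\qquad 0<\beta<\alpha\le1.\tag{3}$$

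**Lemma 2.**

(a) Model (3) and the Havriliak–Negami model, including its Maxwell, Cole–Cole and Cole–Davidson cases, are $\pi/2$-regular. Every finite sum of Maxwell elements is $\delta$-regular for some $\delta$.

(b) Let $g$ be $\delta$-regular, let $\zeta$ lie within $\delta/4$ of $\ell$, and let $s\le\delta/4$. Then $|g'(\zeta)|\ge c\operatorname{Im}g(\zeta)$ and
$$g(D(\zeta,s))\supset D\big(g(\zeta),\,cs\operatorname{Im}g(\zeta)\big).\tag{4}$$

*Proof.* (a) The function $q^\alpha+q^\beta$ preserves the upper and lower half-planes and increases on the positive axis. Its derivative has negative imaginary part in the upper half-plane. Integration along segments shows that it is one-to-one there, and by symmetry on the whole slit plane. This settles (3).

The function $1-(1+p^\alpha)^{-\beta}$, $0<\alpha,\beta\le1$, is a composition of one-to-one maps.

A finite Maxwell sum is rational. By (2) and Lemma 1(b) it is one-to-one on the closed right half-plane and has no critical point there. The points $0$ and $\infty$ are not critical either, since $\int t\,dH$ and $\int t^{-1}dH$ are positive. It is therefore one-to-one on a spherical neighbourhood of this half-plane, which contains a wider sector.

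(b) The distortion theorem gives $|g'|\le C|g'(\zeta)|$ on the vertical segment from $\zeta$ to the real axis. Since $g$ is real on that axis, $\operatorname{Im}g(\zeta)\le C|g'(\zeta)|$. The one-quarter theorem then gives (4). ∎

## 4 The isochronal experiment

The frequency $\omega$ is fixed and $T$ is varied. A fit consists of a response $g$ and a continuous, strictly decreasing law $\xi(T)=\ln\omega\tau_{\rm fit}(T)$. Let $\xi$ cover $[a,b]$. The true value $x=\ln\omega\tau(T)$ is then an unknown continuous increasing function $x=\phi(\xi)$.

The fit has *residual at most $\epsilon$* if
$$\gamma_f(\phi(\xi))=g\big(\xi+i\pi/2+r(\xi)\big),\qquad|r(\xi)|\le\epsilon\quad(a\le\xi\le b).\tag{5}$$
By (4), this holds for small $\epsilon$ whenever $|M^*-M^*_{\rm fit}|\le c\,\epsilon M''_{\rm fit}$. To first order,
$$|r|=\frac{|M^*-M^*_{\rm fit}|}{|\partial M^*_{\rm fit}/\partial\ln\omega|}.$$
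Here $M^*$ is the true response of the process. Thus $\epsilon$ must cover the misfit, the measurement error and any contribution of secondary processes.

The following energy can be read from the sweep without a fit:
$$E_0(T)=\frac{R}{M''}\left|\frac{dM^*}{d(1/T)}\right|.\tag{6}$$
By the chain rule, $E_a/E_0=M''/|\gamma_f'|$ wherever $E_a>0$.

## 5 Results

### 5.1 Uniqueness and reconstruction

**Theorem 1.** Suppose two materials of the form (1) have the same $M^*(T)$ at one frequency on some temperature interval. Then $F_2(p)=F_1(\lambda p)$ for a constant $\lambda>0$. Moreover $\tau_2=\tau_1/\lambda$ at every temperature where the moduli agree.

Explicitly, let $V$ be the bounded harmonic function on $\Omega^+$ that equals $0$ on the real axis and $\pi/2$ on $\Gamma$. Then for $T_1<T_2$
$$\ln\frac{\tau(T_1)}{\tau(T_2)}=\int_{M^*(T_2)}^{M^*(T_1)}|\nabla V|\,ds,\qquad E_a=R\,|\nabla V|\left|\frac{dM^*}{d(1/T)}\right|,\tag{7}$$
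where the integral is taken along $\Gamma$.

*Proof.* The two graph functions of Lemma 1(a) agree on an interval. By analyticity they agree wherever both are defined. An endpoint of one domain cannot be interior to the other, because one function would tend to zero there while the other stayed positive. Hence $\Omega_1=\Omega_2$.

By Lemma 1(b), $f_1^{-1}\circ f_2$ is a conformal automorphism of $S_{\pi/2}$ that fixes both ends. It is therefore a real translation, which gives $F_2(p)=F_1(\lambda p)$. The claim on $\tau$ follows because $\gamma_f$ is one-to-one.

Finally $V=\operatorname{Im}f^{-1}$, so $|\nabla V|=1/|\gamma_f'|$ on $\Gamma$. This gives (7). ∎

Thus $f$ is the Riemann map from the strip onto the region enclosed by the Argand curve and its mirror image. It determines $H$ by Stieltjes inversion.

### 5.2 Bounds on the activation energy

**Theorem 2.** For every distribution $H$, at a temperature with $E_a>0$, the following hold.

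(a) $E_a\ge E_0$.

(b) Let $B$ be a circular segment with its chord on the real axis and interior corner angle $\theta\in(0,\pi)$. Let its arc pass through $M^*(T)$. If $\Omega^+\subset B$, then
$$E_a\le\frac{\pi\sin\theta}{2\theta}\,E_0.$$
If $B\subset\Omega^+$, the reverse inequality holds.

(c) At the highest point of $\Gamma$, let $K=-d^2M''/dM'^2$ be the curvature. Then $0\le KM''\le1$ and
$$\sqrt{2-KM''}\;E_0\le E_a\le\frac\pi2E_0.\tag{8}$$
The lower bound is attained for every value of $KM''$, and $\pi/2$ cannot be lowered.

*Proof.* (a) is the inequality $|\gamma_f'|\le M''$.

(b) Let the chord be $[w_1,w_2]$. The analogue of $V$ for $B$ is
$$V_B=\frac\pi{2\theta}\arg\frac{w-w_1}{w_2-w}.$$
On the arc, the area formula for a triangle gives $(w_2-w_1)\operatorname{Im}w=|w-w_1||w-w_2|\sin\theta$. Hence $\operatorname{Im}w\,|\nabla V_B|=\pi\sin\theta/(2\theta)$ there.

If $\Omega^+\subset B$, the maximum principle gives $V_B\le V\le\pi/2$ in $\Omega^+$, with equality at $M^*(T)$. So $|\nabla V|\le|\nabla V_B|$ at that point. Since $E_a/E_0=M''|\nabla V|$, the claim follows. For $B\subset\Omega^+$ exchange the two regions.

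(c) The same comparison with $\pi\operatorname{Im}w/(2M''_{\max})$ gives the upper bound.

Let $\langle\cdot\rangle$ be the average with weight $\operatorname{sech}u\,dH$, and put $s=\operatorname{sech}u$. At the peak $dM''/dx=0$, and (2) gives
$$\frac{E_a}{E_0}=\frac1{\langle s\rangle},\qquad KM''=\frac{2\langle s^2\rangle-1}{\langle s\rangle^2}\ge2-\frac1{\langle s\rangle^2}.$$
This is the lower bound. Also $K\ge0$ at a maximum, and $KM''\le1$ by Lemma 1(c).

Two equal Maxwell elements at $\ln t=\pm u_0$ have $M''\propto\cosh x/(\cosh^2x+\sinh^2u_0)$. For $\sinh u_0\le1$ the maximum is at $x=0$. There equality holds, and $KM''=2-\cosh^2u_0$ covers $[0,1]$.

For the Cole–Cole model with exponent $\beta$, part (b) gives $E_a/E_0=\sin(\pi\beta/2)/\beta$. This tends to $\pi/2$ as $\beta\to0$. ∎

### 5.3 Stability for a finite sweep

**Theorem 3.** There are $\epsilon_0,d_0,C>0$, depending only on $\delta$, with the following property. Let $f$ be any response, let $g$ be $\delta$-regular, and let (5) hold with $0<\epsilon\le\epsilon_0$. Take $d\ge d_0$ and $\xi_1<\xi_2$ in $[a+d,b-d]$. Put $\Delta\xi=\xi_2-\xi_1$ and $\Delta x=\phi(\xi_2)-\phi(\xi_1)$. Then
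$$|\Delta\xi-\Delta x|\le\frac2\pi\,\epsilon\,\Delta x+\frac4\pi\,\epsilon\ln\ln\frac1\epsilon+C\big(\epsilon+e^{-2d}\big).\tag{9}$$

Division by $\Delta x$ bounds the relative error of the mean activation energy between the two temperatures. Nothing is assumed about the data outside the sweep.

Estimates for conformal maps of nearby regions are classical (Warschawski 1950). They require the whole boundary to be close, whereas only an arc is known here. Step 2 below deals with this.

*Proof.* Put $J=\phi([a,b])$ and $W=g(S_{\pi/2+\delta/2})$. On $f^{-1}(W)$ define
$$\psi=g^{-1}\circ f,\qquad U=\operatorname{Im}\psi.$$
The function $U$ has the sign of $y$, and $|U|<\pi/2+\delta/2$. By (5),
$$|\psi(\phi(\xi)+i\pi/2)-\xi-i\pi/2|\le\epsilon.\tag{10}$$

*Step 1: $\psi$ exists near the measured line.* Let $z_0\in J+i\pi/2$. Since $f$ maps $0<y<\pi$ into the upper half-plane, the Schwarz–Pick lemma gives
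$$|f(z)-f(z_0)|\le C|z-z_0|\operatorname{Im}f(z_0)\qquad(|z-z_0|\le1).$$
Combine this with (4) at $\zeta=\psi(z_0)$. We obtain $\rho=\rho(\delta)\le1/2$ such that $\psi$ is defined on $D(z_0,2\rho)$ and satisfies $|\psi-\psi(z_0)|<\delta/4$ there. Cauchy's estimates give
$$|\psi'|+|\psi''|\le C\quad\text{on }D(z_0,\rho).\tag{11}$$
With (10), any two points of $[a,b]$ satisfy
$$\Delta\xi\le C\Delta x+2\epsilon.\tag{12}$$

*Step 2: $\psi$ exists down to the real axis.* We show that there is $d_1=d_1(\delta)$ such that $f(z_0)\in W$ whenever $z_0=x_0+iy_0$, $0\le y_0\le\pi/2$, and $x_0\in J$ is at distance at least $d_1$ from the ends of $J$.

Suppose $f(z_0)\notin W$. As $W$ is simply connected, its complement in the sphere is connected. This complement contains $\infty$, whereas the region $\Omega$ of $f$ is bounded. It therefore contains a continuum in $\overline\Omega$ that joins $f(z_0)$ to $\partial\Omega$.

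Pull the continuum back by Lemma 1(b), and reflect its lower part upwards, using the symmetry of $W$. The result is a continuum $\mathcal C$ in $0\le y\le\pi/2$, with the ends $\pm\infty$ adjoined, on which $f\notin W$. It joins $z_0$ to $\ell\cup\{\pm\infty\}$. By Step 1 it misses $J+i\pi/2$, so it passes beyond one end of $J$. Assume this is the right end; the other case is the same.

Let $Q=(x_0,x_0+d_1)\times(0,\pi/2)$. Let $Q'$ be the component of $Q\cap f^{-1}(W)$ that contains the band of depth $\rho$ below the top side. The boundary values of $U$ on $Q'$ are as follows.

- On the top side, $U\ge\pi/2-\epsilon$.
- On the vertical sides, $U\ge0$.
- At every other boundary point, $f\in\partial W$. This is clear inside $Q$. A boundary point on the bottom side with $f\in W$ would give a path in $f^{-1}(W)$ from top to bottom, and that path would meet $\mathcal C$. So $U\to\pi/2+\delta/2$ at these points, unless $f$ equals one of the two limits $g(\pm\infty)$. There are at most two such exceptional points.

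Let $m$ be the harmonic measure of the vertical sides in $Q$. The maximum principle for bounded harmonic functions allows finitely many exceptional points, and it gives
$$U\ge\frac\pi2-\epsilon+\frac\delta\pi\Big(\frac\pi2-y\Big)-\pi m\qquad\text{in }Q'.$$
Over the middle unit interval of $Q$ we have $m\le Ce^{-d_1}$. Evaluate the inequality there at a depth $v<\rho$ below $\ell$. Taylor's formula, (10) and (11) give
$$\partial_yU(x+i\pi/2)\le-\frac\delta\pi+Cv+\frac{2\epsilon+Ce^{-d_1}}{v}.$$
Fix $v$ small, and then take $\epsilon_0$ small and $d_1$ large. The right side is then at most $-\delta/(2\pi)$.

Since $\partial_x\operatorname{Re}\psi=\partial_yU$, the function $\operatorname{Re}\psi$ falls by at least $\delta/(2\pi)$ along a unit interval of $J+i\pi/2$. But $\phi$ is increasing, so by (10) it can fall by at most $2\epsilon$. This is a contradiction for small $\epsilon_0$.

*Step 3: the estimate in terms of the true times.* Let $J'$ be $J$ shortened by $d_1$ at each end. Let $s(x)$ be the distance from $x$ to the ends of $J'$. The function $e=U-y$ is harmonic on $J'\times[-\pi/2,\pi/2]$ and odd in $y$. It is bounded by $\pi$, and by $\epsilon$ on the horizontal sides.

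Let $e_1$ be the bounded harmonic function on $S_{\pi/2}$ with boundary values $e$ on $J'\pm i\pi/2$ and zero elsewhere. Then $e_1$ is odd in $y$ and $|e_1|\le\epsilon$.

The difference $e_2=e-e_1$ is bounded by $4$ and vanishes for $y=0$ and $y=\pi/2$. Expansion in the functions $e^{\pm2nx}\sin2ny$ extends it to all $y$. Write
$$\psi(z)-z=k_1(z)+k_2(z),\qquad\operatorname{Im}k_j=e_j,$$
with $k_1,k_2$ analytic. The expansion gives
$$|k_2'|\le Ce^{-2s(x)}\qquad(s(x)\ge1).\tag{13}$$
By (11) and (13), $|k_1'|\le C$ on $D(x+i\pi/2,\rho)$ whenever $s(x)\ge2$.

A harmonic function bounded by $\epsilon$ on the unit disc has gradient at most $4\epsilon/\pi$ at the centre. The conformal radius of $S_{\pi/2}$ at depth $v$ below $\ell$ is $2\sin v$. Therefore
$$|k_1'(x+i\pi/2-iv)|\le\frac{2\epsilon}{\pi\sin v}\qquad(0<v\le\pi/2).\tag{14}$$

Put $N=\ln(1/\epsilon)$ and $v_0=\rho/N$. Consider the upper half-disc of radius $\rho/2$ centred at $x+i\pi/2-iv_0$. By (14), $|k_1'|\le C\epsilon N$ on its diameter, and $|k_1'|\le C$ on its arc. From points at most $v_0$ above the centre, the arc has harmonic measure at most
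$$\frac4\pi\arctan\frac{2v_0}\rho<\frac3N.$$
Since $\epsilon^{-3/N}$ is a constant, the two-constants theorem gives
$$|k_1'(x+i\pi/2-iv)|\le C(\epsilon N)^{1-3/N}\le C\epsilon N\qquad(0\le v\le v_0).\tag{15}$$

Now let $x_j=\phi(\xi_j)$ and suppose $s_*=\min_js(x_j)\ge2$. Integrate $k_1'$ from $x_1+i\pi/2$ down to $x_1$, along the real axis to $x_2$, and up to $x_2+i\pi/2$. By (14), the horizontal part contributes at most $2\epsilon\Delta x/\pi$. By (14) and (15), each vertical part contributes at most
$$C\epsilon Nv_0+\frac{2\epsilon}\pi\ln\cot\frac{v_0}2\le\frac{2\epsilon}\pi\ln N+C\epsilon.$$
Integrate $k_2'$ along $\ell$ using (13), and apply (10). The result is
$$|\Delta\xi-\Delta x|\le\frac2\pi\epsilon\Delta x+\frac4\pi\epsilon\ln N+C\big(\epsilon+e^{-2s_*}\big).\tag{16}$$

*Step 4: the margin in terms of the fitted times.* Let $J''=\{x\in J':s(x)\ge2\}$. By (12), $\phi$ maps $[a+d_0,b-d_0]$ into $J''$ if $d_0$ is large. Also by (12), the right end $x_*$ of $J''$ equals $\phi(\xi_*)$ for some $\xi_*\ge b-C$. Applying (16) to $\xi_2$ and $\xi_*$ gives
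$$d-C\le\xi_*-\xi_2\le(1+\epsilon)(x_*-x_2)+C.$$
The left end is treated in the same way, so $s_*\ge(1-\epsilon)d-C$.

If $d\le N$, then $e^{-2(1-\epsilon)d}\le Ce^{-2d}$. If $d>N$, then $e^{-2(1-\epsilon)d}\le\epsilon$. Thus (16) implies (9). ∎

### 5.4 Optimality

**Theorem 4.** Even for $\delta=\pi/2$, neither $2/\pi$ nor $4/\pi$ in (9) can be lowered, and $e^{-2d}$ cannot be replaced by a function that is $o(e^{-2d})$.

*Proof.* For the first two claims take the Cole–Cole response $g(z)=1/(1+e^{-z/2})$. It maps $0<y<2\pi$ into the upper half-plane.

Let $k$ be entire and real on the real axis, with $|k'|\le1/2$ on $S_\pi$. Then $|\operatorname{Im}k|\le|y|/2$ on $S_\pi$. By the criterion of Section 2.1, $f(z)=g(z+k(z))$ is a response. Condition (5) holds on arbitrarily long intervals, with
$$\xi=x+\operatorname{Re}k(x+i\pi/2),\qquad r=i\operatorname{Im}k(x+i\pi/2),$$
and $\xi$ increases with $x$.

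*First coefficient.* For $k=2\epsilon z/\pi$ we have $|r|=\epsilon$ and $\Delta\xi-\Delta x=2\epsilon\Delta x/\pi$. Let $\Delta x\to\infty$.

*Second coefficient.* Put $n_0=\lfloor\tfrac12\ln(1/\epsilon)\rfloor$ and
$$k(z)=-\frac{4\epsilon}\pi\sum_{n<n_0,\ n\text{ odd}}\Big(1-\frac n{n_0}\Big)\frac{\cos nz}{n\sinh(n\pi/2)}.$$
On $S_\pi$ we have $|k'|\le C\epsilon\,e^{\pi n_0/2}\le C\epsilon^{1-\pi/4}$, which is below $1/2$ for small $\epsilon$. On $\ell$, $\operatorname{Im}k$ is $\epsilon$ times a Fejér mean of $\operatorname{sgn}\sin x$, so $|r|\le\epsilon$. Between $x=0$ and $x=\pi$,
$$\Delta\xi-\Delta x=\frac{8\epsilon}\pi\sum_{n<n_0,\ n\text{ odd}}\Big(1-\frac n{n_0}\Big)\frac{\coth(n\pi/2)}n\ge\frac4\pi\epsilon\ln\ln\frac1\epsilon-C\epsilon.$$

*Exponent.* Let $\sigma(z)=1/(1+e^{-z})$ be the response of one Maxwell element. Take
$$g(z)=\sigma(z+L),\qquad f(z)=\sigma(z+L)+e^{-2}\sigma(z-L).$$
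The true material thus has a second, faster relaxation outside the sweep. As $L\to\infty$, locally uniformly,
$$e^L(g-1)\to-e^{-z},\qquad e^L(f-1)\to-e^{-z}+e^{z-2}.$$
On $\ell$ the two limits coincide under the substitution $\xi=x-\ln(1+e^{2x-2})$. For $x<1$ this is increasing, with range $(-\infty,1-\ln2)$.

Hence (5) holds on $[a,b]=[-2d-1,0]$ with arbitrarily small $\epsilon$, once $L$ is large. Between $\xi=-d-1$ and $\xi=-d$, the difference $\Delta x-\Delta\xi$ is independent of $L$. It is asymptotic to $(1-e^{-2})e^{-2d-2}$ as $d\to\infty$. ∎

### 5.5 Discrete temperature steps

**Corollary.** Suppose (5) is known only at points whose spacings in $\xi$ lie between $h$ and $2h$. Suppose $\epsilon\le h^2$, with $h$ sufficiently small in terms of $\delta$. Then (9) holds at these points for $d\ge d_0+1$, with $\epsilon$ replaced by $Ch^2$.

*Proof.* Take four consecutive points. Apply an increasing real affine map of $w=M^*$ that sends the fitted value at the second point to $i$. Then pass to the coordinates $(\operatorname{Re}w,|w|^2)$, which form a smooth chart near $i$. By Lemma 1(c), the true curve is a convex graph in these coordinates.

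By Lemma 2(b), the Schwarz–Pick lemma and Cauchy's estimates, the fitted curve locally has speed between $c$ and $C$ and bounded second derivative. The four true points lie within $Ch^2$ of the fitted ones. Their three chords therefore have lengths comparable to $h$ and directions that differ by $O(h)$.

By convexity, the tangent direction of the true middle arc lies between the directions of the two outer chords. The true and the fitted middle arcs are thus graphs of slope $O(h)$ over the line of the middle chord, with endpoints within $Ch^2$ of each other. They can be matched monotonically, endpoint to endpoint, at distance at most $Ch^2$.

By (4), these matchings join to a continuous increasing function satisfying (5) with residual $Ch^2$. It is defined between the second and the penultimate point and takes the true values at the sampled points. Theorem 3 applies to it. ∎

## 6 Discussion

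### 6.1 Primary $\alpha$-process

**a) Distribution of relaxation times.** By Theorem 1, two melts have the same distribution, up to scales of time and modulus, exactly when their Argand curves agree after a shift and scaling along the real axis. The curves do not involve $\tau(T)$. Independence of the distribution from fragility can therefore be tested without any fit.

Similar values of $\beta$ are not sufficient for this. For $\alpha=1$ and $X=M_0/M_1$, rescaling $p$ turns (3) into
$$M_1/F=1+p^{-1}+Ap^{-\beta},\qquad A=X^{\beta-1}.$$
The shape thus depends on both $\beta$ and $A$. The tabulated $X$ and $\beta$ of Wagner and Heide (2005) give $A$ between 1.0 (MIL) and 1.8 (QUI) for eight samples, and $A\approx3$ for DYR.

**b) Activation energy.** By Lemma 2, Theorem 3 applies to fits with model (3). If such a fit has a small residual over a wide sweep, then no other distribution and no other temperature law can produce the same data with a substantially different mean activation energy in the interior of the sweep.

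Each further decade of margin reduces the last term of (9) by a factor of 100. For $E_a=400$ kJ/mol near 1100 K, one decade is about 58 K, and steps of 5 K correspond to $h\approx0.2$.

The usual local rule $M''\approx\frac\pi2\,dM'/d\ln\omega$ gives exactly the upper end of (8). At the loss peak it therefore never underestimates $E_a$.

As an example take $F=(1+p^{-1/2})^{-2}$ (Barlow et al. 1967), which is (3) with $\alpha=1$, $\beta=1/2$ and $A=2$. In terms of the loss angle $\vartheta$,
$$|M^*|=1-\sin\vartheta,\qquad|\gamma_f'|=\sqrt2\,|M^*|\sin(\vartheta/2).$$
At the peak, $\vartheta=\pi/6$, $M''=1/4$ and $K=3/2$. The exact ratio is $E_a/E_0=(1+\sqrt3)/2\approx1.37$. The bounds (8) are 1.27 and 1.57, and the local rule is 15% too high.

### 6.2 Secondary processes and other limits

Equation (1) remains a physical hypothesis. Secondary processes with other activation energies, drift of the unrelaxed modulus and degassing are not resolved separately. They enter Theorem 3 through $\epsilon$.

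Some restriction on the modulus scale is unavoidable. With a free factor at each temperature, $\tau(T)$ could be used to match the loss angle and the factor to match $|M^*|$, for many different distributions.

Lemma 1(c) gives a necessary condition that one sweep can check. If $|M^*|^2$ is not convex in $M'$ within the errors, then no $H$ and no $\tau(T)$ reproduce the data.

Theorem 3 concerns $\tau(T)$, and hence the frequency axis of the master curve. Recovering fine details of $H$ from that curve is ill-conditioned, as it is for a true frequency sweep (Grabovsky 2021). The constants $C$, $\epsilon_0$ and $d_0$ have not been evaluated, so (9) is not yet a numerical error bar. The bounds of Theorem 2 contain no unspecified constants. The raw obsidian curves have not been re-evaluated here.

## 7 Conclusion

For a thermorheologically simple melt, a temperature sweep at one frequency has the following properties.

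**(i)** It determines the distribution of relaxation times and $\tau(T)$, without a fractional model and without an Arrhenius law.

**(ii)** It gives the activation energy at each temperature by (7). At the loss peak, local data alone confine it to the sharp interval (8).

**(iii)** It determines increments of $\ln\tau$ with an error that is linear in the residual, up to a factor $\ln\ln(1/\epsilon)$, plus a term $e^{-2d}$ from the finite temperature range. This holds uniformly over all true distributions and is optimal.

**(iv)** It can refute thermorheological simplicity, since $|M^*|^2$ must be convex in $M'$.
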